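# A short proof of the propagation of analyticity for essentially finite CR maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merker proved that an essentially finite smooth CR map is real-analytic at a point $p$ if it extends to a wedge and is real-analytic at points of the CR orbit of $p$ arbitrarily close to $p$. We give a short proof by analytic continuation in the parameter of an explicit family of discs. The proof needs no wedge, and one point of analyticity anywhere on the orbit suffices.

## 1. The theorem

"Smooth" means $C^\infty$, "analytic" means real-analytic, and $\Delta$ is the unit disc. Let $M\subset\mathbb C^n$ be a generic analytic submanifold of real dimension $N$. A *CR curve* is a piecewise $C^1$ curve in $M$ tangent to $T^cM=TM\cap iTM$. The *orbit* $\operatorname{Orb}(M,p)$ is the set of points joined to $p$ by CR curves in $M$.

Let $h:M\to\mathbb C^{n'}$ be a smooth CR map. Suppose that $r(h,\bar h)=0$ near $p$, where $r$ is a vector-valued holomorphic function near $(h(p),\overline{h(p)})$. Thus $r$ is a defining function of the target. Let $\bar L_1,\dots,\bar L_m$ be an analytic basis of the $(0,1)$ vector fields of $M$ near $p$. The map $h$ is *essentially finite at $p$* if $h(p)$ is an isolated point of
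$$\big\{t' : \bar L^\alpha r\big(t',\overline{h(t)}\big)\big|_{t=p}=0\ \text{ for all }\alpha\in\mathbb N^m\big\}.$$

**Theorem.** *If $h$ is essentially finite at $p$ and analytic near one point of $\operatorname{Orb}(M,p)$, then $h$ extends holomorphically to a neighbourhood of $p$ in $\mathbb C^n$.*

### Previous results

Baouendi, Jacobowitz and Treves [BJT] proved the analyticity of wedge-extendible CR diffeomorphisms between essentially finite manifolds. For minimal $M$, the analyticity of essentially finite maps is due to Coupet, Pinchuk and Sukhov [CPS] for hypersurfaces, and to Damour [Da] and Meylan, Mir and Zaitsev [MMZ1] in any codimension.

Without minimality, the best result I know is Merker's [Me, Theorem 2.9]. It is the Theorem above with two further hypotheses: $h$ extends to a wedge, and the points of analyticity on the orbit accumulate at $p$. I know of no proof other than his.

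The proofs in [Da, MMZ1, Me] rest on a meromorphic extension theorem for CR quotients. Merker obtains it by localizing at a generic wall and applying Tumanov's normal deformations of discs [Tu1]. He then uses the Oka–Levi theory of meromorphic functions, repeated applications of the continuity principle, and a further deformation of $M$.

### What is new

The proof below uses none of these tools, and no theorem on wedge extension or propagation. We take one analytic family of discs attached to $M$, leading from a constant disc at a point of analyticity to a disc through $p$. Along these discs, the coefficients of the minimal polynomial of a component of $h$ extend by reflection to an *outer* annulus. Their negative Laurent coefficients are analytic in the parameter and vanish near the constant disc. So they vanish identically, which gives an analytic equation for $h$ at $p$.

This argument is Proposition 4. It covers the situation of [Me, §8], where the CR curve stays in a small neighbourhood of $p$. A global orbit can also leave that neighbourhood and return, and Proposition 5 reduces this case to the first. The wedge hypothesis could also be removed using the propagation theorems of [Tr, Tu1]; here it never arises.

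Several ideas are borrowed. The polynomial identity (1) is standard [BJT, BER, Me]. Differentiating a minimal relation goes back to Pushnikov and to Coupet, Pinchuk and Sukhov (see [MMZ2, §3]). Reflection along complex curves is due to Lewy and Pinchuk. Thin discs along CR curves appear in Tumanov [Tu2]; we construct ours from scratch.

## 2. Tools

We quote four classical facts.

**(W) Weierstrass** [GR]. The ring of convergent power series is Noetherian and factorial. By Gauss's lemma, a monic factor over its fraction field of a monic polynomial over the ring has coefficients in the ring. If $R(x,y)$ is a holomorphic map germ and $0$ is an isolated zero of $R(0,\cdot)$, then $\mathbb C\{x,y\}/(R)$ is a finite $\mathbb C\{x\}$-module.

**(T) Severi–Tomassini** [BER, Ch. I]. An analytic CR function on $M$ extends holomorphically near each point.

**(M) Malgrange** [Ma, Ch. VI, Prop. 3.11]. A smooth submanifold contained in an analytic set of the same dimension is analytic. Applied to graphs, this shows that a smooth root of a monic polynomial with analytic coefficients is analytic.

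**(N) Nagano–Chow** [BER, Ch. III]. There is a germ $\Sigma$ at $p$ of an analytic submanifold of $M$, the *local orbit*, with $T^cM|_\Sigma\subset T\Sigma$. As a germ, it lies in $\operatorname{Orb}(U,p)$ for every open neighbourhood $U$ of $p$ in $M$.

We also use *boundary uniqueness*: a holomorphic function of one variable with continuous boundary value zero on a circular arc vanishes identically.

The first lemma is a classical one of Hartogs–Bernstein type (compare [Si]).

**Lemma 1.** *Let $G\subset\mathbb C$ be a disc, $\zeta_*\in G$, and $\Gamma\subset\mathbb R^k$ a nonempty open cone with vertex $0$. Let $F$ be holomorphic near $(0,\zeta_*)\in\mathbb C^k\times\mathbb C$. Suppose that for all small $s\in\Gamma$ the germ $F(s,\cdot)$ continues holomorphically to $G$, with a bound independent of $s$. Then for every disc $G'\Subset G$ containing $\zeta_*$, the germ $F$ continues holomorphically to $\{|s|<\eta\}\times G'$ for some $\eta>0$.*

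*Proof.* Make a Möbius change of $\zeta$ and a real linear change of $s$. We may then assume that $G=\Delta$, that $\zeta_*=0$, that the hypothesis holds for $s\in(0,1]^k$, and that $F$ is holomorphic and bounded for $|s_i|<2$, $|\zeta|<\rho$, where $\rho<1$.

Write $F=\sum f_j(s)\zeta^j$. Cauchy's inequalities give $|f_j|\le C\rho^{-j}$ on the polydisc and $|f_j|\le C$ on $[0,1]^k$. Let $\omega$ be the harmonic measure of $[0,1]$ in the disc of radius $2$. It is continuous and $\omega(0)=1$. The two-constants theorem, applied in each variable in turn, gives
$$|f_j(s)|\le C\rho^{-j(1-\omega(s_1)\cdots\omega(s_k))}.$$
So for each $\rho'<1$ the series converges uniformly for $|\zeta|\le\rho'$ and $s$ near $0$. ∎

The second lemma supplies the discs. It does not involve $h$, and is proved in §5.

**Lemma 2.** *Let $\Omega\subset M$ be an open set that meets $\operatorname{Orb}(M,p)$. There are a bounded domain $S\subset\mathbb R^{N+1}$, points $s_0,s_1\in S$, and a $\mathbb C^n$-valued map $A(s,\zeta)=A_s(\zeta)$, holomorphic near $\bar S\times\bar\Delta$, such that $A(\bar S\times\partial\Delta)\subset M$ and:*

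* **(a)** *$A_s(-1)\in\Omega$ for all $s\in S$, the disc $A_{s_0}$ is constant, and $A_{s_1}(1)=p$;*
* **(b)** *$s\mapsto A_s(1)$ is a submersion into $M$ at $s_0$ and at $s_1$;*
* **(c)** *for every smooth CR function $f$ on $M$ and every $s\in S$, the function $f\circ A_s$ on $\partial\Delta$ extends holomorphically to $\Delta$;*
* **(d)** *$A_{s_1}(\zeta)\in\Sigma$ for $\zeta\in\partial\Delta$ near $1$.*

Denote the extension in (c) by $\tilde f(s,\zeta)$. As the Poisson integral of a smooth function, it is smooth on $S\times\bar\Delta$.

**Corollary 3.** *If $f$ is also analytic on $\Omega$, then $\tilde f$ is analytic on $S\times\Delta$.*

*Proof.* Fix $s_*\in S$. By (T) and (a), $f$ extends holomorphically near $A_{s_*}(-1)$, so $F=f\circ A$ is holomorphic near $(s_*,-1)$. For real $s$, boundary uniqueness gives $F(s,\cdot)=\tilde f(s,\cdot)$ in $\Delta$ near $-1$. Apply Lemma 1 at $s_*$, with $G=\Delta$ and $\zeta_*$ close to $-1$. ∎

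## 3. The main argument

From now until §5, $\Omega$ is the open subset of $M$ on which $h$ is analytic.

### The polynomial identity

Since $M$ is generic, $dt_1,\dots,dt_n$ form a basis of the annihilator of the $(0,1)$ fields. So a smooth CR function $f$ satisfies $df=\sum(\partial_jf)\,dt_j$ for unique smooth functions $\partial_jf$. These are analytic wherever $f$ is. Contracting $d(df)=0$ with a $(0,1)$ field shows that they are CR. Moreover
$$\bar L_k\bar f=\sum_j\overline{\partial_jf}\;\bar L_k\bar t_j .$$

By (W), the equations with $|\alpha|\le\ell$ already isolate $h(p)$, for some $\ell$. Put $b=(t,(\partial^\alpha h)_{|\alpha|\le\ell})$, a smooth CR map on $M$. The chain rule gives
$$\big(\bar L^\alpha r(t',\overline{h(t)})\big)_{|\alpha|\le\ell}=R\big(t,\overline{b(t)},t'\big)$$
with $R(t,\beta,t')$ holomorphic. Since $h$ is CR, $R(t,\bar b,h)=0$ near $p$.

By (W), each coordinate $t'_i$ is integral, modulo $(R)$, over the germs in $(t,\beta)$. Multiplying the resulting polynomials gives one polynomial $P(t,\beta;X)$, monic in $X$, such that
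$$P\big(t,\overline{b(t)};h_i(t)\big)=0\qquad(t\in U,\ 1\le i\le n').\tag{1}$$
Here the coefficients of $P$ are holomorphic on a product of polydiscs $V\times B$ centred at $(p,\overline{b(p)})$, and $U$ is an open neighbourhood of $p$ in $M$ on which $(t,\overline{b(t)})\in V\times B$. We take these sets so small that on $U$ the $\bar L_k$ form a basis and each $\bar L_k\bar t_j$ has the form $H(t,\overline{b(t)})$, with $H$ holomorphic on $V\times B$.

**Proposition 4.** *If $\Omega$ meets $\operatorname{Orb}(U,p)$, then $p\in\Omega$.*

*Proof.* Apply Lemma 2 to the manifold $U$ and the set $\Omega\cap U$. Let $q\in\Omega\cap U$ be the value of the constant disc $A_{s_0}$. Choose $\rho>1$ so that $A$ is holomorphic near $\bar S\times\{|\zeta|\le\rho\}$ and takes values in $V$ for $1\le|\zeta|\le\rho$. Put
$$Y=S\times\{1<|\zeta|<\rho\}.$$

*Reflection.* Let $\mathcal H$ be the ring of functions on $U$ generated by all $\overline{\partial^\alpha h_i}$ and all $H(t,\overline{b(t)})$ with $H$ holomorphic on $V\times B$. It is stable under the $\bar L_k$.

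In an expression for $g\in\mathcal H$, replace $t$ by $A_s(\zeta)$, and replace each conjugated CR function $\bar f$ by $\overline{\tilde f(s,1/\bar\zeta)}$. This is allowed because the conjugate of $\tilde b$ takes values in $B$, by the maximum principle. We obtain a function $g^\sharp$ on $Y$ that is holomorphic in $\zeta$ and has continuous boundary values $g\circ A$ on $S\times\partial\Delta$. It is analytic by Corollary 3. By boundary uniqueness it depends only on $g$, and $g\mapsto g^\sharp$ is a ring homomorphism.

If $g=0$ near $q$, then $g^\sharp=0$ for $s$ near $s_0$, and hence on the connected set $Y$. Conversely, if $g^\sharp=0$, then $g=0$ near $q$ by (b). So $\sharp$ induces an injection on the ring $\mathcal H_q$ of germs at $q$ of elements of $\mathcal H$. These germs are analytic, so $\mathcal H_q$ has a fraction field $K$. The map $\sharp$ embeds $K$ in the fraction field of the analytic functions on $Y$.

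*The minimal polynomial.* Fix a component $a=h_i$. By (1), its germ at $q$ is a root of the monic polynomial $P\in\mathcal H_q[X]$. Let $Q\in K[X]$ be its monic minimal polynomial. Since $a$ is CR, the polynomial $\bar L_kQ\in K[X]$ also annihilates $a$. It has smaller degree, so $\bar L_kQ=0$.

Let $c$ be a coefficient of $Q$. Now $Q$ divides $P$, and so $Q^\sharp$ divides $P^\sharp$. Gauss's lemma, applied at $q$ and at each point of $Y$, shows that $c$ is analytic at $q$ and that $c^\sharp$ is analytic on $Y$. Since $c$ is CR, it extends holomorphically near $q$ by (T).

*Continuation in $s$.* Write $c=g_1/g_2$ with $g_1,g_2\in\mathcal H_q$. Then $c^\sharp=g_1^\sharp/g_2^\sharp$ on a dense open subset of $Y$, so $c^\sharp$ is holomorphic in $\zeta$.

For $s$ near $s_0$, the function $c\circ A_s$ is holomorphic on $\{|\zeta|<\rho\}$. The identity $g_2^\sharp\cdot(c\circ A_s)=g_1^\sharp$ holds on the unit circle, and hence on the annulus. Thus
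$$c^\sharp(s,\cdot)=c\circ A_s\qquad\text{for $s$ near $s_0$.}\tag{2}$$
The negative Laurent coefficients of $c^\sharp(s,\cdot)$ are analytic functions on $S$. By (2) they vanish near $s_0$, so they vanish identically. Cauchy's formula therefore extends $c^\sharp$ analytically to $S\times\{|\zeta|<\rho\}$, and (2) still holds there.

The function $Q^\sharp(s,\zeta;\tilde a(s,\zeta))$ is continuous on $S\times\bar\Delta$, and analytic on $S\times\Delta$ by Corollary 3. For $s$ near $s_0$ it vanishes on $\partial\Delta$ by (2), and hence on $\Delta$. So it vanishes identically.

By (a) and (b), there is an analytic map $t\mapsto s(t)$ near $p$ in $M$ with $A_{s(t)}(1)=t$. Then
$$Q^\sharp\big(s(t),1;a(t)\big)=0 .$$
This is a monic equation with analytic coefficients. By (M), $a$ is analytic near $p$. ∎

## 4. From the global orbit to the local orbit

**Proposition 5.** *If $\Omega$ meets $\operatorname{Orb}(M,p)$, then it meets $\operatorname{Orb}(U,p)$.*

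Propositions 5 and 4, followed by (T), prove the Theorem.

*Proof.* Apply Lemma 2 to $M$ and $\Omega$, and translate so that $s_1=0$. For a disc $G\subset\mathbb C$, write $G^+=G\setminus\Delta$. Take a small ball $S'$ about $0$ and a small disc $G_1$ about $1$. By (b) and (d), for every $\zeta\in G_1\cap\partial\Delta$ the map $s\mapsto A_s(\zeta)$ is a submersion at $0$, and $A_0(\zeta)\in\operatorname{Orb}(U,p)$. It therefore suffices to find one such $\zeta$ for which $h(A_s(\zeta))$ is analytic in $s$ near $0$.

On $S'\times G_1^+$ define
$$P^\sharp(s,\zeta;X)=P\big(A_s(\zeta),\overline{\tilde b(s,1/\bar\zeta)};X\big).$$
Its coefficients are smooth and bounded. For $|\zeta|>1$ they are analytic, and holomorphic in $\zeta$. For $|\zeta|=1$, each $h_i(A_s(\zeta))$ is a root, by (1).

Let $k$ be the largest number of distinct roots of $P^\sharp$ at a point of $S'\times G_1^+$. List the roots $X_1,X_2,\dots$ with multiplicity and put
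$$D=\sum_{|J|=k}\ \prod_{i,j\in J,\ i<j}(X_i-X_j)^2 .$$
This is a polynomial in the coefficients of $P^\sharp$. Its nonzero terms are all equal, so $D\ne0$ exactly where there are $k$ distinct roots.

Since $D\not\equiv0$ and $D$ is analytic for $|\zeta|>1$, its Taylor expansion in $s$ at $0$ has a first nonzero term:
$$D(s,\zeta)=D_\mu(s,\zeta)+O(|s|^{\mu+1}),$$
locally uniformly for $\zeta\in G_1^+$, with $D_\mu$ homogeneous of degree $\mu$ in $s$. By boundary uniqueness, $D_\mu(v,\zeta_0)\ne0$ for some real $v\neq0$ and some $\zeta_0\in G_1\cap\partial\Delta$. Hence there are an open cone $\Gamma\ni v$ and a disc $G\Subset G_1$ about $\zeta_0$ such that $D(s,\cdot)$ has no zero on $G^+$ for all small $s\in\Gamma$.

Fix such an $s$. The number of distinct roots is constant on the simply connected set $G^+$. So the roots form $k$ continuous functions of $\zeta$ with disjoint graphs, holomorphic for $|\zeta|>1$. On the arc $G\cap\partial\Delta$, the function $h_i\circ A_s$ equals one of them. By Morera's theorem, $\tilde h_i(s,\cdot)$ continues holomorphically to $G$. The continuation is bounded independently of $s$, because $P^\sharp$ is monic with bounded coefficients.

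By Corollary 3, $\tilde h_i$ extends holomorphically near $(0,\zeta_*)$ for any $\zeta_*\in G\cap\Delta$. Lemma 1 continues this germ to $\{|s|<\eta\}\times G'$, where $G'$ is a disc containing $\zeta_*$ and $\zeta_0$. For every small real $s$, the continuation equals $\tilde h_i(s,\cdot)$ near $\zeta_*$, and hence on $G'\cap\bar\Delta$. Thus $h_i(A_s(\zeta_0))$ is analytic in $s$ near $0$, for every $i$. ∎

## 5. Proof of Lemma 2

We straighten a CR curve and solve Bishop's equation on a thin ellipse around it.

### Straightening

Let $\gamma:[0,2]\to M$ be a CR curve from a point of $\Omega$ to $p$. It solves $\dot\gamma=\pi_\gamma e(x)$, where $e=\dot\gamma$ and $\pi_t$ is the orthogonal projection onto $T_t^cM$. Replace $e$ by a polynomial close to it in $L^1$. By Gronwall's inequality, the solution that ends at $p$ still exists on $[0,2]$ and starts in $\Omega$.

Choose analytic coordinates $u=(u',u'')\in\mathbb R^N$ on $M$, centred at $p$, with $\Sigma=\{u''=0\}$. Let $x\mapsto\Phi(x,u)$ be the solution that passes through the point $u$ at time $2$. Then $\Phi$ is analytic near $I=[0,2]\times\{0\}$, and each $\Phi(x,\cdot)$ is a local diffeomorphism into $M$.

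Extend $\Phi$ to a holomorphic map $\Phi(z,w)$ near $I$ in $\mathbb C^{1+N}$, where $z=x+iy$ and $u=\operatorname{Re}w$. It is a submersion because $M$ is generic. The analytic manifold $\Phi^{-1}(M)$ contains $\mathbb R^{1+N}$ near $I$. Along $\mathbb R^{1+N}$ it is tangent to $\partial_y$, since $\partial_y\Phi=i\partial_x\Phi\in T^cM$. So the nearest-point projection onto $\Phi^{-1}(M)$, which is analytic, moves a point $(z,u)\in\mathbb C\times\mathbb R^N$ by $O(y^2)$. Near $I$, the image of $\mathbb C\times\mathbb R^N$ is therefore a graph
$$\widehat M=\{\operatorname{Im}w=y^2\psi(x,y,u)\}\subset\Phi^{-1}(M),$$
with $\psi$ analytic on a box around $[0,2]\times\{0\}\times\{0\}$.

### The discs, and properties (a) and (b)

For small $\varepsilon>0$ put $\tau=\tanh\varepsilon$. Let $E$ be the interior of the ellipse
$$z(\theta)=1+\frac{\cos(\theta-i\varepsilon)}{\cosh\varepsilon}=1+\cos\theta+i\tau\sin\theta .$$
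For $s=(\lambda,\sigma)\in\mathbb R\times\mathbb R^N$ near $[0,1]\times\{0\}$, we seek $w$ holomorphic near $\bar E$, with $w(2)=\sigma$ and $(\lambda z,w(z))\in\widehat M$ for $z\in\partial E$. With $u(\theta)=\operatorname{Re}w(z(\theta))$, the last condition reads
$$\operatorname{Im}w=\tau^2\Psi(u),\qquad \Psi(u)=\lambda^2\sin^2\theta\;\psi\big(\lambda(1+\cos\theta),\lambda\tau\sin\theta,u\big).$$

Let $\mathcal B$ be the Banach algebra of series $v=\sum(c_k\cos k\theta+d_k\sin k\theta)$ with norm $\sum(|c_k|+|d_k|)e^{k\delta}$, where $d_k$ occurs only for $k\ge1$. Fix $\delta>0$ small. Then $\Psi$ is a holomorphic $\mathcal B^N$-valued function of complex $\lambda$ near $[0,1]$ and of $u$ in a fixed ball about $0$ in $\mathcal B^N$. It is bounded independently of small $\tau$.

To see this, expand $\psi=\sum\psi_{j\alpha}(x)y^ju^\alpha$. The functions $\psi_{j\alpha}(\lambda(1+\cos\theta))$ are holomorphic and bounded by $C^{1+j+|\alpha|}$ for $|\operatorname{Im}\theta|\le2\delta$. So their norms in $\mathcal B$ are $O(C^{j+|\alpha|})$.

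Define
$$Tv=\sum\big(-c_k\tanh k\varepsilon\,\sin k\theta+d_k\coth k\varepsilon\,(\cos k\theta-1)\big).$$
Then $\|T\|\le2/\tau$ and $Tv(0)=0$. With $C_k=\cos k(\theta-i\varepsilon)$ we have
$$Tv+iv=\sum\Big(ic_k\frac{C_k}{\cosh k\varepsilon}+d_k\frac{C_k-\cosh k\varepsilon}{\sinh k\varepsilon}\Big).$$
Each $C_k$ is a Chebyshev polynomial in $(z-1)\cosh\varepsilon$. On a larger confocal ellipse, $|C_k|\le\cosh k(\varepsilon+\delta)\le e^{k\delta}\cosh k\varepsilon$. So $Tv+iv$ extends holomorphically to a fixed neighbourhood of $\bar E$, continuously in $v$.

Since $\|\tau^2T\|\le2\tau$, for small $\tau$ the equation
$$u=\sigma+\tau^2T\Psi(u)\tag{3}$$
is solved by contraction, starting from $u=0$. The solution is holomorphic in $s$, real for real $s$, and equal to $\sigma+O(\tau)$. The required function is
$$w_s=\sigma+\tau^2(T+i)\Psi(u).$$
By the maximum principle, $w_s=\sigma+O(\tau)$ on $\bar E$.

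Let $\kappa:\Delta\to E$ be conformal, with $\kappa(-1)=0$ and $\kappa(1)=2$. It extends holomorphically across $\partial\Delta$. Fix $\tau$ small, let $S$ be a small connected neighbourhood of $[0,1]\times\{0\}$, and put
$$A_s(\zeta)=\Phi\big(\lambda\kappa(\zeta),w_s(\kappa(\zeta))\big),\qquad s_0=(0,0),\quad s_1=(1,0).$$
Then
$$A_{(0,\sigma)}\equiv\Phi(0,\sigma),\qquad A_{(1,\sigma)}(1)=\Phi(2,\sigma),\qquad A_s(-1)=\Phi(0,\sigma+O(\tau))\in\Omega .$$
This proves (a) and (b).

### Property (c)

We run the Baouendi–Treves argument [BT] along $I$. Write $Z=(z,w)$ and $Z^2=\sum Z_j^2$. Let $\widehat M_y$ be the slice of $\widehat M$ at height $y$. Fix a small compact neighbourhood $W$ of $I$ in $\mathbb R^{1+N}$, and a cut-off function $\chi(\operatorname{Re}Z)$ supported in the box and equal to $1$ near $W$. For the CR function $g=f\circ\Phi$ on $\widehat M$, set
$$g_{k,y}(Z)=(k/\pi)^{(N+1)/2}\int_{\widehat M_y}e^{-k(Z-Z')^2}(\chi g)(Z')\,dZ'_1\wedge\dots\wedge dZ'_{N+1}.$$

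Let $Z\in\widehat M_y$, with $\operatorname{Re}Z\in W$ and $|y|\le y_0$. Here $y_0$ is small and independent of $f$ and $\tau$. The slice is a graph over the real space with slope at most $1/2$, so on it
$$\operatorname{Re}\big[(Z-Z')^2\big]\ge\tfrac34|\operatorname{Re}(Z-Z')|^2 .$$
Rescaling by $\sqrt k$ and using dominated convergence gives $g_{k,y}(Z)\to g(Z)$ uniformly.

Because $g$ is CR, Stokes' theorem writes $g_{k,y}(Z)-g_{k,0}(Z)$ as an integral over the part of $\operatorname{supp}d\chi$ between the two slices. There $|\operatorname{Re}(Z-Z')|$ is bounded below, while $\operatorname{Im}(Z-Z')=O(y_0)$. So this difference tends to $0$ uniformly.

Thus the entire functions $g_{k,0}$ converge uniformly to $g$ on $\widehat M\cap\{\operatorname{Re}Z\in W,\ |y|\le y_0\}$. If $\tau$ and $S$ are small, this set contains all the curves $(\lambda z,w_s(z))$, $z\in\partial E$. The maximum principle gives (c).

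### Property (d)

This property is used only in Proposition 5. Work near $(z,w)=(2,0)$. The map $\Phi:\widehat M\to M$ is a CR submersion. So $\widehat\Sigma=\widehat M\cap\Phi^{-1}(\Sigma)$ is an analytic submanifold whose codimension in $\widehat M$ equals that of $\Sigma$ in $M$, and $T^c\widehat M$ is tangent to it.

The flow preserves $\Sigma$, so $w''=0$ on $\widehat\Sigma\cap\{y=0\}$. The $(0,1)$ field of $\widehat M$, normalized to equal $\partial_{\bar z}$ at $y=0$, is tangent to $\widehat\Sigma$, is transverse to $\{y=0\}$, and annihilates $w''$. By uniqueness in the analytic Cauchy problem, $w''=0$ on $\widehat\Sigma$. Comparing dimensions gives $\widehat\Sigma=\widehat M\cap\{u''=0\}$.

It follows that $\psi''(x,y,u',0)=0$ near $(2,0,0)$, and hence on the whole box. So for $\sigma=0$ the iteration that solves (3) preserves the condition $u''=0$. Therefore $(z,w_{s_1}(z))\in\widehat\Sigma$ for $z\in\partial E$ near $2$, which is (d). ∎

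## References

[BER] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton University Press, 1999.

[BJT] M. S. Baouendi, H. Jacobowitz, F. Treves, On the analyticity of CR mappings, *Ann. of Math.* 122 (1985), 365–400.

[BT] M. S. Baouendi, F. Treves, A property of the functions and distributions annihilated by a locally integrable system of complex vector fields, *Ann. of Math.* 113 (1981), 387–421.

[CPS] B. Coupet, S. Pinchuk, A. Sukhov, Analyticité des applications CR, arXiv:math/9901008 (1999).

[Da] S. Damour, On the analyticity of smooth CR mappings between real-analytic CR manifolds, *Michigan Math. J.* 49 (2001), 583–603.

[GR] H. Grauert, R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[Ma] B. Malgrange, *Ideals of Differentiable Functions*, Oxford University Press, 1966.

[Me] J. Merker, Propagation of analyticity for essentially finite $C^\infty$-smooth CR mappings, arXiv:math/0404127 (2004).

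[MMZ1] F. Meylan, N. Mir, D. Zaitsev, Analytic regularity of CR-mappings, *Math. Res. Lett.* 9 (2002), 73–93.

[MMZ2] F. Meylan, N. Mir, D. Zaitsev, Holomorphic extension of smooth CR-mappings between real-analytic and real-algebraic CR-manifolds, *Asian J. Math.* 7 (2003), 493–510.

[Si] J. Siciak, Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$, *Ann. Polon. Math.* 22 (1969), 145–171.

[Tr] J.-M. Trépreau, Sur la propagation des singularités dans les variétés CR, *Bull. Soc. Math. France* 118 (1990), 403–450.

[Tu1] A. Tumanov, Connections and propagation of analyticity for CR functions, *Duke Math. J.* 73 (1994), 1–24.

[Tu2] A. Tumanov, Thin discs and a Morera theorem for CR functions, *Math. Z.* 226 (1997), 327–334.
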